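# TYPE-DEFINABLE GROUPS IN SUPERSIMPLE THEORIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Wagner's theorem that a type-definable group in a supersimple theory is an intersection of definable groups. A covering argument takes the place of local stability theory, and no normal subgroups or quotient groups are needed.

## INTRODUCTION

Hrushovski showed that type-definable groups are intersections of definable ones in stable theories [H1] and in $S_1$-theories [H2]. The central result of Wagner's paper [W1, Theorem 4.4] extends this to all supersimple theories, with no restriction on the rank and no ambient definable group; see also [W2]. Buechler, Pillay and Wagner [BPW] later proved the corresponding result for equivalence relations, elimination of hyperimaginaries, which Chernikov [Ch] has shown to fail for simple theories in general. Wagner first treats groups of monomial rank. He uses stratified ranks to show that the types of maximal rank form a closed set, converts a non-forking relation on this set into a stable formula, and applies definability of types and a majority vote. For arbitrary rank he constructs a normal Berline–Lascar subgroup, makes a definable supergroup of it invariant by the theorem of Schlichting and Bergman–Lenstra, and passes to the quotient.

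Here we shall prove the full theorem from the Lascar inequalities, the Independence Theorem and the existence of generic types. It suffices to find arbitrarily small definable supersets of the group $G$ which are unions of cosets of $G$. Our main observation is that if a definable set $A$ close to $G$ meets every coset either in a set of full rank or not at all, then $GAA^{-1}G$ is definable (Proposition 3.2). Such an $A$ is obtained by intersecting finitely many generic left translates of a set which is right invariant under a big enough definable group (Proposition 3.3). That group is supplied by induction, and it need not be normalized by $G$. Stable formulas, normalization and quotients thus all disappear, as does the separate monomial case.

To our knowledge these two propositions are new. The remaining ingredients are adapted from earlier work, and are proved here in full. Lemmas 1.2 and 2.3, the idea of intersecting independent translates, and the final passage from an invariant set to its stabilizer all have counterparts in the proof of [W1, Proposition 4.3]; compare also [Bu]. Lemma 2.4 is the easy, non-normal part of the Berline–Lascar decomposition [BL], and follows [Pi] and [W1, Lemmas 1.10 and 4.1]. The use of a maximal family of disjoint translates is Ruzsa's covering argument, familiar in model theory from [H3]. Products of generic sets are studied in [PSW].

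## 1. SUPERSIMPLE THEORIES

We work in the monster model of $T^{eq}$, where $T$ is supersimple. Tuples are finite, parameter sets and models are small, and *bounded* means of small cardinality. We write $\downarrow$ for non-forking independence, whose basic calculus we use without comment, and $\oplus$ for the natural sum of ordinals. The following is standard [KP, W2].

**Fact 1.1.**

1. *$SU(a/B)$ is an ordinal, and is unchanged if $a$ is replaced by a tuple interdefinable with it over $B$. If $B\subseteq C$ then $SU(a/C)\le SU(a/B)$, with equality iff $a\downarrow_B C$. Every ordinal below $SU(a/B)$ is the rank of an extension of $\operatorname{tp}(a/B)$.*
2. *(Lascar inequalities.) $SU(a/B,b)+SU(b/B)\le SU(a,b/B)\le SU(a/B,b)\oplus SU(b/B)$. If $a\downarrow_B b$, then $SU(a,b/B)=SU(a/B)\oplus SU(b/B)$.*
3. *(Independence Theorem.) Let $b_0,\dots,b_n$ be independent over a model $M$, and let $a_0,\dots,a_n$ have the same type over $M$, with $a_i\downarrow_M b_i$. Then there is $a\downarrow_M b_0,\dots,b_n$ realizing every $\operatorname{tp}(a_i/M,b_i)$.*
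4. *For $p\in S(M)$, the condition "$a\models p$ and $a\downarrow_M b$" on $(a,b)$ is type-definable over $M$.*

Whenever we write a non-zero ordinal as $\beta+\omega^\alpha n$, we mean that $\omega^\alpha n$ is the *last* term of its Cantor normal form. So $n\geq 1$, and all exponents occurring in $\beta$ exceed $\alpha$. We allow $\beta=0$.

**Lemma 1.2.** *Let $g_0,\dots,g_n$ be independent over $M$, each of rank $\beta+\omega^\alpha n$ over $M$. If $SU(e/M)\le\omega^\alpha n$, then $e\downarrow_M g_i$ for some $i\le n$.*

*Proof.* Put $\tau=\beta+\omega^\alpha(n-1)$. If the conclusion fails, there is $\gamma<\omega^\alpha$ with $SU(g_i/M,e)\le\tau\oplus\gamma$ for all $i$. The Lascar inequalities give
$$\bigoplus_{i\le n}(\tau\oplus\omega^\alpha)=SU(g_0,\dots,g_n/M)\le\omega^\alpha n\oplus\bigoplus_{i\le n}(\tau\oplus\gamma).$$
Cancelling, we get $\omega^\alpha\le\gamma\oplus\dots\oplus\gamma$, which is impossible. □

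## 2. SUPERSIMPLE GROUPS

Let $G$ be a group type-definable over $B$. We need only one consequence of the existence of generic types.

**Fact 2.1.** [Pi; see also PSW, §4] *The ranks $SU(g/B)$ for $g\in G$ have a maximum, denoted $SU(G)$.*

By taking non-forking extensions, we find elements of $G$ of this rank over any $C\supseteq B$.

By compactness, multiplication and inversion on $G$ are restrictions of $B$-definable functions. We fix such functions, and use the same ones for subgroups of $G$. All products below refer to these functions, and a *definable group* will be a definable set which is a group under them.

**Definition 2.2.** A *neighbourhood* of $G$ is a $B$-definable set $X\supseteq G$ such that $X=X^{-1}$ and the group laws hold for products of at most ten elements of $X$.

Write $X^m$ for the set of products of $m$ elements of $X$. By compactness, for any definable $U\supseteq G$ and any $m$ there is a neighbourhood $X$ with $X^m\subseteq U$. Each computation below involves fewer than ten factors from a single neighbourhood, so we may calculate as in a group. In particular, for $x,y$ in a neighbourhood the cosets $xG$ and $yG$ are equal or disjoint.

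**Lemma 2.3.** *There is a neighbourhood $V$ such that there are only boundedly many cosets $xG$ and $Gx$ with $x\in V$.*

*Proof.* By inversion it is enough to consider the cosets $xG$. Suppose there is no such $V$. Starting with any neighbourhood $X_0$ and $b_0=1$, we construct decreasing neighbourhoods $X_k$ and elements $b_k\in X_0$ such that $b_{k+1}X_{k+1}$ is contained in $b_kX_k$ and divides over $B_k:=B\cup\{b_0,\dots,b_k\}$.

Given $X_k$ and $b_k$, take a neighbourhood $Z$ with $Z^2\subseteq X_k$. By our assumption and the Erdős–Rado Theorem, $Z$ contains a $B_k$-indiscernible sequence $(a_i:i<\omega)$ with $a_0G\cap a_1G=\emptyset$. By compactness $a_0X_{k+1}\cap a_1X_{k+1}=\emptyset$ for some neighbourhood $X_{k+1}\subseteq Z$. The sets $b_ka_iX_{k+1}$ are then pairwise disjoint subsets of $b_kX_k$, and we put $b_{k+1}=b_ka_0$.

For $c\in\bigcap_k b_kX_k$ the ordinals $SU(c/B_k)$ strictly decrease, a contradiction. □

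The next lemma provides the subgroup to which we shall apply the inductive hypothesis.

**Lemma 2.4.** *If $SU(G)=\beta+\omega^\alpha n$, then $G$ has a type-definable subgroup of rank $\beta$.*

*Proof.* Choose a complete type $p$ in $G$ of rank $\beta$ over a model containing $B$, and work over that model. By Fact 1.1(4) the set
$$D=\{g\in G:\text{ there is } a\models p \text{ with } a\downarrow g \text{ and } ag\models p\}$$
is type-definable. If $a$ witnesses $g\in D$, then $SU(g)=SU(g/a)=SU(ag/a)\le\beta$. Moreover $SU(ag/g)=\beta$, so $ag\downarrow g$, and $ag$ witnesses $g^{-1}\in D$. If $g,h\in D$ are independent, the Independence Theorem gives a common witness $a\downarrow g,h$. Then $SU(ag/g,h)=\beta$, so $ag$ witnesses $g^{-1}h\in D$. Thus $D$ is closed under inverses and under products of two independent elements.

Next, let $a,b\models p$ be independent and put $c=a^{-1}b$. Then
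$$\beta\oplus\beta=SU(a,c)\le SU(a/c)\oplus\beta\oplus\omega^\alpha n .$$
As all exponents in $\beta$ exceed $\alpha$, this forces $SU(a/c)\ge\beta$. Hence $a\downarrow c$, so $c\in D$ and $SU(c)=SU(c/a)=SU(b/a)=\beta$.

Finally, consider a product $w=g_m\cdots g_1$ of elements of $D$. We may assume $c\downarrow g_1,\dots,g_m$. Then each $c_j=g_j\cdots g_1c$ has rank $\beta$ over $g_1,\dots,g_m$. If $c_j\in D$ and $j<m$, then $SU(c_j)\le\beta$, so $c_j\downarrow g_{j+1}$ and $c_{j+1}\in D$. Starting from $c_0=c$ we obtain $wc\in D$. Therefore $w=(wc)c^{-1}\in D^2$, and $SU(w)=SU(w/c)=SU(wc/c)\le\beta$. So the group generated by $D$ is the type-definable set $D^2$, and it has rank $\beta$. □

## 3. DEFINABLE SUPERGROUPS

Put $\sigma=SU(G)$. Fix $V$ as in Lemma 2.3, and let $X$ be any neighbourhood with $X^8\subseteq V$. Let $M\supseteq B$ be a model containing a representative in $V$ of each coset $Gx$ with $x\in V$. We are free to enlarge $M$.

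For $x\in V$ the coset $Gx$ is type-definable over $M$, and $x$ is interdefinable over $M$ with an element of $G$, so
$$SU(x/M)\le\sigma. \tag{$*$}$$
In particular, an element of $V$ of rank $\sigma$ over some $C\supseteq M$ is independent from $C$ over $M$.

**Definition 3.1.** A subset of $V$ which is type-definable over $C\supseteq M$ is *large* if it contains an element of rank $\sigma$ over $C$.

By extension and $(*)$, this does not depend on $C$. It follows that a translate of a large set by an element of $G$ is again large, provided it lies in $V$.

**Proposition 3.2.** *Let $A\subseteq X^3$ be definable, and suppose that $A\cap Gx$ is large for every $x\in A$. Then $S=GAA^{-1}G$ is definable.*

*Proof.* We may assume that $A$ is $M$-definable. The set $S$ is type-definable, and since $S\subseteq X^8\subseteq V$ it is a union of boundedly many cosets $tG$. By compactness, it suffices to cover each of these cosets by finitely many definable subsets of $S$.

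So let $t\in Gxy^{-1}G$ with $x,y\in A$. Choose $u\in A\cap Gx$ and $v\in A\cap Gy$ independent and of rank $\sigma$ over $M$, and put $z=uv^{-1}$. Then $tG=fzG$ for some $f\in G$. By $(*)$,
$$\sigma\oplus\sigma=SU(v,z/M)\le SU(v/M,z)\oplus\sigma,$$
so $SU(v/M,z)=\sigma$. Hence the set
$$W=\{w\in A: zw\in A\},$$
which is definable over $M,z$ and contains $v$, is large.

There is no infinite sequence $(h_i)$ in $G$ such that the sets $h_iW$ are pairwise disjoint. Otherwise, by Ramsey's Theorem and compactness we could take it indiscernible over $M,z$, and $h_0W$ would divide over $M,z$. But $h_0W$ is large, so it contains an element independent from $h_0$ over $M,z$.

We can therefore choose $h_0,\dots,h_k\in G$ such that $h_0W,\dots,h_kW$ is a maximal family of pairwise disjoint translates. For any $g\in G$ the set $g^{-1}W$ meets some $h_jW$, so $g=w_1w_2^{-1}h_j^{-1}$ with $w_1,w_2\in W$. Then $zg=(zw_1)w_2^{-1}h_j^{-1}\in AA^{-1}h_j^{-1}$. Thus
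$$tG=fzG\subseteq\bigcup_{j\le k}fAA^{-1}h_j^{-1}\subseteq S,$$
as required. □

**Proposition 3.3.** *Suppose $\sigma=\beta+\omega^\alpha n$, and $X$ contains a definable group $H$ with $SU(H)\ge\beta$. Then there is a definable set $A$ with $G\subseteq A\subseteq X^3$ such that $A\cap Gx$ is large for every $x\in A$.*

*Proof.* We may assume that $H$ is $M$-definable. Put $Y=XH$, so that $G\subseteq Y=YH\subseteq X^2$. Let $g_0,\dots,g_n\in G$ be independent realizations over $M$ of a single type of rank $\sigma$, and put
$$A=\bigcap_{i\le n}g_i^{-1}Y .$$
Clearly $G\subseteq A\subseteq X^3$.

Fix $x\in A$, and let $e$ be the canonical parameter of the set $xH$. Take $h\in H$ with $SU(h/M,x)\ge\beta$. Then $e$ is definable both over $M,x$ and over $M,xh$. Hence $SU(xh/M,e)\ge SU(xh/M,x)\ge\beta$, and
$$\beta+SU(e/M)\le SU(xh/M,e)+SU(e/M)\le SU(xh/M)\le\beta+\omega^\alpha n .$$
So $SU(e/M)\le\omega^\alpha n$, and Lemma 1.2 yields an $i$ with $e\downarrow_M g_i$.

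Let $x'$ realize $\operatorname{tp}(x/M,e)$ independently from $g_i$ over $M,e$. Then $x'\downarrow_M g_i$ and $x'\in xH\cap Gx$. As $g_ix\in Y=YH$, we get $g_ix'\in Y\cap Gx$. Moreover $SU(g_ix'/M,x')=SU(g_i/M,x')=\sigma$. Thus $Y\cap Gx$ is large, and so is its translate $g_0^{-1}Y\cap Gx$.

Choose $y_0\in g_0^{-1}Y\cap Gx$ of rank $\sigma$ over $M,g_0$, so that $y_0\downarrow_M g_0$. For each $j\le n$ choose $y_j$ with $\operatorname{tp}(y_j,g_j/M)=\operatorname{tp}(y_0,g_0/M)$. The Independence Theorem gives $y\downarrow_M g_0,\dots,g_n$ realizing every $\operatorname{tp}(y_j/M,g_j)$. Then $y\in A\cap Gx$, and $y$ has rank $\sigma$ over $M,g_0,\dots,g_n$. So $A\cap Gx$ is large. □

If $\sigma$ is a monomial, we may take $H=\{1\}$. In general Lemma 1.2 has to be applied to the coset $xH$, since $x$ itself may fork with any finite number of independent generic elements.

**Example.** Let $K$ be a differentially closed field of characteristic zero with constant field $C$, and let $t\in M$ have derivative $1$. The group $K^+\times C^+$ has rank $\omega+1$. If $(a_i,c_i)$, for $i\le k$, are independent generic elements over $M$, then $(\sum_{i\le k}c_it^i,0)$ forks with each of them.

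We can now prove Wagner's theorem.

**Theorem 3.4.** *Let $G$ be a type-definable group in a supersimple theory. Then every definable superset $U$ of $G$ contains a definable supergroup of $G$. Consequently there are a definable group $G_0$ and definable subgroups $G_i$ of $G_0$ with $G=\bigcap_iG_i$.*

*Proof.* We prove the first assertion by induction on $SU(G)$. If $SU(G)=0$, then $G$ is bounded, hence finite by compactness, and so definable.

Otherwise write $SU(G)=\beta+\omega^\alpha n$, and choose a neighbourhood $X$ with $X^8\subseteq U\cap V$. By Lemma 2.4 there is a type-definable $N\le G$ of rank $\beta$, and by the inductive hypothesis there is a definable group $H$ with $N\le H\subseteq X$. Let $A$ be given by Proposition 3.3. Then $S=GAA^{-1}G$ is definable by Proposition 3.2, and $G\subseteq S=GS\subseteq U\cap V$. Put
$$G_U=\{x\in S: xS=S\}.$$
This set is definable, and $G\subseteq G_U\subseteq U$. If $x,y\in G_U$, then $x^{-1}yS=S$, and $x^{-1}y\in S$ because $1\in S$. So $G_U$ is a group, which completes the induction.

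Now write $G=\bigcap_iU_i$ with the $U_i$ definable. The groups $G_{U_i}$ all carry the same operations, so we may take $G_i=G_{U_0}\cap G_{U_i}$. □

The groups $G_i$ can even be chosen definable over the original parameters $B$. Indeed, every $B$-conjugate of $G_U$ is a union of cosets $Gx$ with $x\in V$. So there are only boundedly many conjugates, hence finitely many, and their intersection is a $B$-definable group between $G$ and $U$.

**Question 3.5.** *Can a covering argument like that of Proposition 3.2 also shorten the proof in [BPW] that supersimple theories eliminate hyperimaginaries?*
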